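\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\He}{\mathbb H}
\newcommand{\Bb}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\bf Non coercive first order Mean Field Games for general vector fields:\\ optimal flow and sharp density bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
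\maketitle

\begin{abstract}
We consider first order Mean Field Games whose agents move along an arbitrary complete family of $C^{1,1}$ vector fields, with locally semiconcave couplings. For every initial probability measure a weak solution exists, and weak and mild solutions coincide. The optimal trajectory is unique for almost every starting point, and an initial density is transported by the optimal flow according to an exact Jacobian formula. In the Heisenberg group this answers a question of Mannucci, Marchi and Tchou. In that group we also find the necessary and sufficient decay of the initial density for all solutions to be bounded. Counterexamples show that the regularity assumptions are optimal.
\end{abstract}

\section{Introduction}

This paper deals with first order Mean Field Games (MFG) in which the agents can move only in some directions. MFG theory, due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, describes the equilibria of a continuum of agents whose costs depend on their common distribution. Our model case is the following system in the Heisenberg group $\He^1$:
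\begin{equation}\label{MFGH}
\left\{\begin{array}{ll}
-\partial_t u+\frac12|D_\cH u|^2=F[m(t)](x)&\text{in }\He^1\times(0,T),\\
\partial_t m-\diver_\cH(mD_\cH u)=0&\text{in }\He^1\times(0,T),\\
m(0)=m_0,\quad u(\cdot,T)=G[m(T)].&
\end{array}\right.
\end{equation}
More generally, let $X_0,X_1,\dots,X_d$ be vector fields on $\R^n$, let $B$ be the matrix with columns $X_1,\dots,X_d$, and let $H(x,p)=-X_0(x)\cdot p+h(B(x)^Tp)$ with $h$ convex. We study
\begin{equation}\label{MFG}
\left\{\begin{array}{lll}
(i)&-\partial_t u+H(x,Du)=F[m(t)](x)&\text{in }\R^n\times(0,T),\\
(ii)&\partial_t m-\diver(m\,D_pH(x,Du))=0&\text{in }\R^n\times(0,T),\\
(iii)&m(0)=m_0,\quad u(\cdot,T)=G[m(T)].&
\end{array}\right.
\end{equation}
An agent follows the dynamics
\begin{equation}\label{dyn}
\dot\gamma=X_0(\gamma)+B(\gamma)\alpha
\end{equation}
and minimizes
\begin{equation}\label{cost}
\int_t^T\big(\ell(\alpha(s))+F[m(s)](\gamma(s))\big)ds+G[m(T)](\gamma(T)),
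\qquad \ell(a):=\sup_{q\in\R^d}\{-a\cdot q-h(q)\}.
\end{equation}

Mannucci, Marchi and Tchou \cite[Theorem 2.1]{MMT} proved that \eqref{MFGH} has a weak solution with bounded density, and that it is a mild solution in the sense of Cannarsa and Capuani \cite{CC}. They assume that $m_0$ is continuous with compact support, that $F$ and $G$ are bounded in $C^2(\R^3)$, and that $m\mapsto F[m]\in C^2$ is Lipschitz continuous. They also treat certain triangular matrices $B$. They leave open whether the optimal trajectory is unique for a.e.\ starting point, and hence whether $m$ is the image of $m_0$ under a flow.

Other special dynamics have been studied: Grushin type fields with bounded coefficients in \cite{MMMT}, control of the acceleration in \cite{AMMT}, and linear systems in \cite{CM}, where weak and mild solutions are shown to be equivalent. The periodic version of \eqref{MFGH} is treated in \cite{CMMT}. Gianatti and Silva \cite{GS} construct Lagrangian equilibria for control-affine dynamics when $m_0$ has compact support and $B$ is bounded with a fixed invertible $d\times d$ block. In their uniqueness theorem, a.e.\ uniqueness of the optimal trajectories is a hypothesis. For agents who control their velocity, the recent paper \cite{CCS} allows semiconcave couplings and compactly supported $m_0\in L^p$, together with control constraints and time-measurable data, which we do not consider.

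We prove three results.
\begin{enumerate}
\item Theorem \ref{thm:main} gives existence, and the equivalence of weak and mild solutions, with no structure or rank condition on the fields, for locally semiconcave couplings and for any $m_0$. It also gives a.e.\ uniqueness of the optimal trajectories and a formula for the density.
\item Theorem \ref{thm:heis} determines what replaces compact support in $\He^1$. The solutions of \eqref{MFGH} have bounded density for all bounded semiconcave couplings with $D^2F\le k^2I$, where $k>0$, if and only if
\[
(1+|x_\cH|)\,e^{kT|x_\cH|}\,m_0(x)\in L^\infty(\R^3),\qquad x_\cH:=(x_1,x_2).
\]
No decay is needed if the couplings have four bounded horizontal derivatives.
\item Theorem \ref{thm:counter} shows that a smooth density can become singular if the couplings or the fields are only $C^{1,\theta}$, if the couplings have only $3+\theta$ horizontal derivatives, or if $h(q)=|q|^r$ with $1<r<2$.
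\end{enumerate}

We use neither vanishing viscosity nor a completion of $B$. The key step is Proposition \ref{prop:key}: at a.e.\ point $u(\cdot,0)$ is touched from below by a paraboloid, and this property is carried along every optimal trajectory. As a result the drift is Lipschitz continuous on countably many compact sets which contain almost all the optimal trajectories. Propagation of proximal subgradients was proved for more regular Hamiltonians in \cite{CF,CFS}. Squeezing between a semiconcave and a semiconvex function is a standard device of weak KAM theory and optimal transport, see \cite{FF}; for optimal transport with nonholonomic constraints see \cite{AL,FR}. The fixed point argument is that of \cite{CC}. The sharp bound in $\He^1$ comes from a second variation, as in the Laplacian comparison theorem.

Section \ref{sec:prel} contains the definitions and the statements. Section \ref{sec:OC} treats the optimal control problem and Section \ref{sec:CE} the continuity equation. Theorems \ref{thm:main} and \ref{thm:heis} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

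\section{Preliminaries: notation, assumptions and main results}\label{sec:prel}

\subsection{Notation and the Heisenberg group}

We write $\Bb_R=\{|x|\le R\}$, and $D$, $D^2$ for Euclidean derivatives in $x$. The space $\cP(\R^n)$ of probability measures carries the narrow topology. The space $\cP_1(\R^n)$ of those with finite first moment carries the Monge--Kantorovich distance. We set $\Gamma=C([0,T];\R^n)$ and $e_t(\gamma)=\gamma(t)$, and $\#$ denotes the push-forward.

The inequality $D^2\phi\le CI$ means that $\phi-C|x|^2/2$ is concave; such a $\phi$ is called semiconcave, and $D^+\phi$ is its superdifferential (see \cite{CS}). On a smaller ball, the Lipschitz constant of $\phi$ is controlled by $C$ and $\sup|\phi|$. By Alexandrov's theorem \cite[Theorem 14.25]{V}, at a.e.\ $y$ the function $\phi$ has a second order Taylor expansion, and $D\phi(z)=D\phi(y)+D^2\phi(y)(z-y)+o(|z-y|)$ along the points $z$ of differentiability. At such points of a locally semiconcave $u(\cdot,t)$ we set
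\begin{equation}\label{L}
\cL u:=\sum_{i=1}^n\partial^2_{x_ip_i}H(x,Du)+\tr\big(D^2_{pp}H(x,Du)\,D^2u\big).
\end{equation}
This is the pointwise divergence of $D_pH(x,Du)$.

The horizontal gradient $D_Xu(x,t)$ is the gradient at $a=0$ of $a\mapsto u(x+B(x)a,t)$. We denote by $\cR$ the Borel set of points $(x,t)$ where this map is differentiable at $0$. If $u(\cdot,t)$ is locally semiconcave, then $(x,t)\in\cR$ if and only if $B(x)^TD^+u(x,t)$ is a single point, which is then $D_Xu(x,t)$. The drift in \eqref{MFG}-(ii) is understood as
\begin{equation}\label{v}
v:=X_0-B\,Dh(D_Xu)\quad\text{on }\cR,\qquad v:=0\quad\text{elsewhere}.
\end{equation}
A \emph{characteristic} is an absolutely continuous curve such that $(\gamma(s),s)\in\cR$ and $\dot\gamma(s)=v(\gamma(s),s)$ for a.e.\ $s$.

The group $\He^1$ is $\R^3$ with the law $x\oplus y=(x_\cH+y_\cH,\ x_3+y_3+x_\cH\wedge y_\cH)$, where $a\wedge b=a_1b_2-a_2b_1$. System \eqref{MFGH} is \eqref{MFG} with $h(q)=|q|^2/2$, $X_0=0$ and the left invariant fields
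\[
X_1=\partial_1-x_2\partial_3,\qquad X_2=\partial_2+x_1\partial_3 .
\]
In this case $B(x)e=(e,x_\cH\wedge e)$ for $e\in\R^2$, $D_Xu=D_\cH u$, and $\cL u=\tr(B^TD^2u\,B)=\Delta_\cH u$. We denote by $C^{3,\theta}_\cH$ the functions whose horizontal derivatives up to order three are bounded and $\theta$-H\"older continuous for the Carnot--Carath\'eodory distance.

\subsection{Assumptions, notions of solution and statements}

\begin{itemize}
\item[(A1)] $X_0,\dots,X_d\in C^{1,1}_{loc}(\R^n;\R^n)$, and the system is complete: for every $R$ there is $R'$ such that any solution of \eqref{dyn} on a subinterval of $[0,T]$ which meets $\Bb_R$ and has $\|\alpha\|_{L^1}\le R$ stays in $\Bb_{R'}$.
\item[(A2)] $h\in C^2(\R^d)$ is strictly convex and superlinear, and $h\ge h(0)=0$.
\item[(A3)] $F,G:\cP\times\R^n\to\R$ are continuous and bounded below. For every $R$ there is $C_R$ such that, for all $m\in\cP$,
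\[
|F[m]|+|G[m]|\le C_R,\qquad D^2F[m]\le C_RI,\qquad D^2G[m]\le C_RI\qquad\text{in }\Bb_R .
\]
\end{itemize}
Here $\cP=\cP(\R^n)$. When $F,G$ are bounded and the fields grow at most linearly, we also allow the choice $\cP=\cP_1(\R^n)$, which includes the setting of \cite{MMT}. Completeness holds for fields of at most linear growth, by Gronwall's lemma, and in every Carnot group, by integrating one layer at a time. Assumption (A2) holds for $h(q)=|q|^r$ with $r\ge2$.

\begin{definition}
A \emph{weak solution} of \eqref{MFG} is a pair $(u,m)$ satisfying \eqref{MFG}-(iii) such that:
\begin{itemize}
\item[1)] $u$ is locally Lipschitz continuous on $\R^n\times[0,T]$, bounded below, and a viscosity solution of \eqref{MFG}-(i);
\item[2)] $m\in C([0,T];\cP)$, the measure $m(t)\otimes dt$ is concentrated on $\cR$, and $\partial_tm+\diver(mv)=0$ in the sense of distributions.
\end{itemize}
\end{definition}
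The condition on $\cR$ is automatic when the measures $m(t)$ are absolutely continuous. We then write $m(\cdot,t)$ for their densities.

\begin{definition}
A \emph{mild solution} is a pair $(u,m)$, with $m\in C([0,T];\cP)$ and $m(0)=m_0$, such that $u$ is the value function of \eqref{dyn}--\eqref{cost} and $m(t)=e_t\#\eta$ for some $\eta\in\cP(\Gamma)$ concentrated on the optimal trajectories of this problem.
\end{definition}

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)} and let $m_0\in\cP$.
\begin{itemize}
\item[i)] System \eqref{MFG} has a weak solution. A pair $(u,m)$ is a weak solution if and only if it is a mild solution.
\item[ii)] For every solution there is a Borel set $E\subset\R^n$, with Lebesgue negligible complement, such that exactly one optimal trajectory $t\mapsto\Phi_t(x)$ starts from each $x\in E$ at time $0$. It is also the only characteristic starting from $x$. Each $\Phi_t$ is injective on $E$, and both $\Phi_t$ and its inverse map null sets to null sets.
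\item[iii)] If $m_0$ is absolutely continuous, then for every $t\in[0,T]$ the measure $m(t)$ equals $\Phi_t\#m_0$, it is absolutely continuous, and
\begin{equation}\label{jac}
m(\Phi_t(x),t)=m_0(x)\exp\Big(\int_0^t\cL u(\Phi_s(x),s)\,ds\Big)\qquad\text{for a.e. }x.
\end{equation}
If moreover $\supp m_0\subset\Bb_R$, then $\|m(t)\|_{L^p}\le C_R\|m_0\|_{L^p}$ for all $p\in[1,\infty]$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:heis}
Consider \eqref{MFGH} under {\rm(A3)}. Let $m_0\in\cP$ be absolutely continuous, let $k>0$, and set $W(x)=(1+|x_\cH|)e^{kT|x_\cH|}$.
\begin{itemize}
\item[i)] Suppose that $|F|+|G|\le K$, $D^2G[m]\le KI$ and $D^2F[m]\le k^2I$ in $\R^3$ for all $m$. There is $C=C(k,K,T)$ such that every solution satisfies, for all $t\in[0,T]$,
\begin{equation}\label{sharp}
m(\Phi_t(x),t)\le C(1+|x_\cH|)\,e^{kt|x_\cH|}\,m_0(x)\qquad\text{for a.e. }x.
\end{equation}
In particular $\|m\|_\infty\le C\|Wm_0\|_\infty$.
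\item[ii)] If $Wm_0\notin L^\infty(\R^3)$, there are couplings $F=G$, independent of $m$, bounded with all their derivatives and with $D^2F\le k^2I$, for which the solution is unique and $m\notin L^\infty(\R^3\times(0,T))$.
\item[iii)] Suppose that $F[m]$, $G[m]$ and their distributional horizontal derivatives up to order four are bounded, uniformly in $m$. Then every solution satisfies $\|m(t)\|_{L^p}\le C\|m_0\|_{L^p}$ for all $t\in[0,T]$ and $p\in[1,\infty]$.
\end{itemize}
\end{theorem}

Thus, for a density $m_0\in\cP_1(\R^3)$, a solution with bounded density exists for all the couplings admitted in \cite{MMT} if and only if $e^{\lambda|x_\cH|}m_0\in L^\infty$ for every $\lambda>0$.

\begin{theorem}\label{thm:counter}
Let $\theta\in(0,1)$. In each of the following settings there are data, with $F,G$ independent of $m$, and a neighbourhood $U$ of $0$ with this property: if $\supp m_0\subset U$, then for every mild solution and every $t\in[T/2,T]$ the measure $m(t)$ is singular.
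\begin{itemize}
\item[a)] System \eqref{MFGH}, with $G\in C_c^\infty$ and $F\in C^{1,\theta}(\R^3)\cap C^{3,\theta}_\cH$ of compact support.
\item[b)] The Heisenberg fields, with $h(q)=|q|^{1+\theta}$, $G=0$, and $F$ bounded with all its derivatives.
\item[c)] Two bounded, everywhere independent $C^{1,\theta}$ fields $X_1,X_2$ on $\R^2$, with $X_0=0$, $h(q)=|q|^2/2$, $F=0$ and $G\in C_c^\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Section 6.2]{MMT} the main result is said to extend to $h(q)=|q|^r$ with $r\in[1,2]$. By b), this cannot hold for $1<r<2$: no mild solution has a density, although $F$, $G$ and $m_0\in C_c^\infty(U)$ satisfy the hypotheses of that paper. Among the exponents $r>1$, the correct range is exactly $r\ge2$.
\end{remark}

\section{The optimal control problem}\label{sec:OC}

In Sections \ref{sec:OC} and \ref{sec:CE} we assume (A1), (A2) and the following.

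\begin{hypothesis}\label{hyp}
The functions $f\in C(\R^n\times[0,T])$ and $g\in C(\R^n)$ are bounded below. On each ball, $f(\cdot,t)$ and $g$ are bounded and semiconcave, uniformly in $t$.
\end{hypothesis}

Constants $C_R$ depend only on $R$, $T$, $h$, the fields and these bounds. The function $\ell$ is finite, convex and superlinear, and $\ell\ge\ell(0)=0$. Moreover
\begin{equation}\label{fenchel}
\ell(a)+a\cdot q\ge-h(q),\qquad\text{with equality if and only if }a=-Dh(q).
\end{equation}
For $\alpha\in L^1(0,T;\R^d)$, let $\gamma^\alpha(\cdot\,;y,s)$ be the solution of \eqref{dyn} which equals $y$ at time $s$. By (A1) it is defined on all of $[0,T]$. The value function is
\[
u(x,t)=\inf_\alpha J_{x,t}(\alpha),\qquad
J_{x,t}(\alpha)=\int_t^T\big(\ell(\alpha)+f(\gamma(s),s)\big)ds+g(\gamma(T)),\qquad\gamma=\gamma^\alpha(\cdot\,;x,t).
\]

\subsection{Regularity and necessary conditions}

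\begin{lemma}\label{lem:flow}
If $\|\alpha\|_{L^1}\le R$ and $s,\sigma\in[0,T]$, then $y\mapsto\gamma^\alpha(\sigma;y,s)$ has $C^{1,1}(\Bb_R)$ norm at most $C_R$. If $\psi$ is locally semiconcave, then $\psi(\gamma^\alpha(\sigma;\cdot,s))$ is semiconcave on $\Bb_R$. Its constant depends only on $C_R$ and on the local bounds and semiconcavity constants of $\psi$.
\end{lemma}

\begin{proof}
By (A1) the trajectories stay in a fixed ball, where $X_0+B\alpha(\tau)$ has $C^{1,1}$ norm at most $C_R(1+|\alpha(\tau)|)$. Apply Gronwall's lemma to \eqref{dyn} and to its linearization. The second statement holds because a Lipschitz semiconcave function composed with a $C^{1,1}$ map is semiconcave.
\end{proof}

\begin{lemma}\label{lem:sc}
An optimal pair $(\gamma,\alpha)$ exists for every $(x,t)$. If $|x|\le R$, every optimal pair satisfies $\|\alpha\|_{L^1}+\|\gamma\|_\infty\le C_R$. Moreover $|u|+|Du|\le C_R$ and $D^2u\le C_RI$ on $\Bb_R$, for all $t$.
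\end{lemma}

\begin{proof}
Since $f$ and $g$ are bounded below, any control which does at least as well as $\alpha=0$ has $\int\ell(\alpha)\le C_R$. Such controls are equi-integrable, and by (A1) their trajectories are uniformly bounded. Along a minimizing sequence we may therefore assume that the controls converge weakly in $L^1$ and the trajectories uniformly. The limit solves \eqref{dyn}, and it is optimal because $\ell$ is convex. On $\Bb_R$, $u(\cdot,t)$ is the infimum of the functions $x\mapsto J_{x,t}(\alpha)$ with $\int\ell(\alpha)\le C_R$. These are uniformly semiconcave by Lemma \ref{lem:flow}.
\end{proof}

The dynamic programming principle states that every solution of \eqref{dyn} on $[t,s]$ satisfies
\begin{equation}\label{DPP}
u(\gamma(t),t)\le\int_t^s\big(\ell(\alpha)+f(\gamma(\sigma),\sigma)\big)d\sigma+u(\gamma(s),s).
\end{equation}
Equality holds if and only if $(\gamma,\alpha)$ extends to an optimal pair on $[t,T]$.

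\begin{lemma}\label{lem:nec}
If $(\gamma,\alpha)$ is optimal for $(x,t)$, then $\gamma$ is a characteristic and $\alpha(s)=-Dh(D_Xu(\gamma(s),s))$ for a.e.\ $s$. In particular $\|\alpha\|_\infty\le C_R$ if $|x|\le R$.
\end{lemma}

\begin{proof}
Let $s\in(t,T)$ be a Lebesgue point of $\alpha$ and of $\ell(\alpha)$. Let $p\in D^+u(\gamma(s),s)$ and $q=B(\gamma(s))^Tp$. If we replace $\alpha$ on $[s-\eps,s]$ by a constant $a$, the state at time $s$ becomes $\gamma(s)+\eps B(\gamma(s))(a-\alpha(s))+o(\eps)$. By \eqref{DPP} on $[s-\eps,s]$,
\[
\eps\,\ell(\alpha(s))\le\eps\,\ell(a)+\eps\,q\cdot(a-\alpha(s))+o(\eps).
\]
Hence $\alpha(s)$ minimizes $a\mapsto\ell(a)+a\cdot q$, and \eqref{fenchel} gives $\alpha(s)=-Dh(q)$. Since $Dh$ is injective, $q$ does not depend on $p$. Therefore $(\gamma(s),s)\in\cR$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $(f_i,g_i)$ and $(f,g)$ satisfy Hypothesis \ref{hyp} with the same bounds, and let $(f_i,g_i)\to(f,g)$ pointwise. Let $\gamma_i$ be optimal for $(x_i,0)$ and the data $(f_i,g_i)$, with $x_i\to x$. Then a subsequence of $(\gamma_i)$ converges uniformly to a trajectory which is optimal for $(x,0)$ and the data $(f,g)$.
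\end{lemma}

\begin{proof}
By Lemma \ref{lem:nec}, along a subsequence the controls $\alpha_i$ converge weakly-$*$ in $L^\infty$ to some $\alpha$, and $\gamma_i\to\gamma^\alpha(\cdot\,;x,0)$ uniformly. The data are locally equi-Lipschitz in $x$. Let $J^i$ be the corresponding costs. By dominated convergence and the convexity of $\ell$, every control $\tilde\alpha$ satisfies
$J_{x,0}(\alpha)\le\liminf J^i_{x_i,0}(\alpha_i)\le\lim J^i_{x_i,0}(\tilde\alpha)=J_{x,0}(\tilde\alpha)$.
\end{proof}

\subsection{The Hamilton--Jacobi equation and the optimal synthesis}

\begin{lemma}\label{lem:HJ}
The value function is the only locally Lipschitz continuous viscosity solution, bounded below, of
$-\partial_tu+H(x,Du)=f$, $u(\cdot,T)=g$.
\end{lemma}

\begin{proof}
Equality in \eqref{DPP} along an optimal pair, with Lemmas \ref{lem:sc} and \ref{lem:nec}, shows that $u$ is locally Lipschitz in $t$. As usual, \eqref{DPP} with constant controls gives the subsolution property, and equality along an optimal pair gives the supersolution property.

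Let $w$ be another solution in this class. Almost everywhere we have $-\partial_tw-Dw\cdot(X_0+Ba)\le\ell(a)+f$ for all $a$. Mollifying $w$ and integrating along an optimal pair, whose control is bounded, we get $w\le u$.

For the converse we use a sampled feedback, as in \cite{CLSS}. Fix $(x,t)$ with $0<t<T$, a small $\delta>0$ and a large $R$, and put $Q=\Bb_R\times[t,T-\delta]$. Let
\[
w_\eps(z)=\min_{z'\in\R^n\times[0,T]}\Big\{w(z')+\frac{|z-z'|^2}{2\eps}\Big\}.
\]
For $z=(y,s)\in Q$ let $z'$ be a minimizer and $(p,\tau)=(z-z')/\eps$. Since $w$ is bounded below and locally Lipschitz, $(p,\tau)$ is bounded uniformly in $z\in Q$ and in small $\eps$. It is a subgradient of $w$ at $z'$. Hence, for $\eps$ small and all $z\in Q$,
\[
-\tau+H(y,p)\ge f(z)-\delta,\qquad w(z)-\delta\le w_\eps(z)\le w(z).
\]
Also $w_\eps(z+\zeta)\le w_\eps(z)+(p,\tau)\cdot\zeta+|\zeta|^2/(2\eps)$. Start from $z$ with the constant control $a=-Dh(B(y)^Tp)$, for which $p\cdot(X_0(y)+B(y)a)+\ell(a)=-H(y,p)$. For $\sigma$ small, uniformly in $z\in Q$, we obtain
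\[
w_\eps(\gamma(s+\sigma),s+\sigma)+\int_s^{s+\sigma}(\ell(a)+f)\le w_\eps(y,s)+2\delta\sigma .
\]
Iterate from $(x,t)$ up to the first step $s$ at which $s=T-\delta$ or $|\gamma(s)|>R$. Then
\[
w_\eps(\gamma(s),s)+\int_t^s(\ell(\alpha)+f)\le w(x,t)+2\delta T.
\]
As $w_\eps\ge\inf w$, this bounds $\|\alpha\|_{L^1}$, and so $\|\gamma\|_\infty$, independently of $R$, $\delta$ and $\eps$. For $R$ large we must have $s=T-\delta$. Extending $\alpha$ by $0$ and letting $\delta\to0$ gives $u(x,t)\le w(x,t)$.
\end{proof}

\begin{lemma}[Optimal synthesis]\label{lem:syn}
Every characteristic on $[t,s]$ extends to an optimal trajectory on $[t,T]$.
\end{lemma}

\begin{proof}
A characteristic $\gamma$ solves \eqref{dyn} with the bounded control $\alpha=-Dh(q)$, where $q(\sigma)=D_Xu(\gamma(\sigma),\sigma)$. Fix $\sigma\in(t,s)$ such that $z=(\gamma(\sigma),\sigma)\in\cR$ and $\dot\gamma(\sigma)=v(z)$. Let $z'=(y,\sigma')\to z$ along points where $u$ is differentiable. By uniform semiconcavity, all cluster points of $Du(z')$ lie in $D^+u(z)$, so $B(y)^TDu(z')\to q(\sigma)$. The equation and \eqref{fenchel} give
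\[
\partial_tu(z')+Du(z')\cdot v(z)\longrightarrow h(q(\sigma))+\alpha(\sigma)\cdot q(\sigma)-f(z)=-\ell(\alpha(\sigma))-f(z).
\]
So, if $u_\eps$ is a space-time mollification of $u$, then $\frac{d}{d\sigma}u_\eps(\gamma(\sigma),\sigma)\to-\ell(\alpha)-f$ boundedly and a.e. Integrating, we get equality in \eqref{DPP}.
\end{proof}

\subsection{Uniqueness of the optimal trajectories}

For $j\in\mathbb N$, let $E_j$ be the set of $x\in\Bb_j$ for which there is $p\in\Bb_j$ with
\begin{equation}\label{Ej}
u(y,0)\ge\phi(y):=u(x,0)+p\cdot(y-x)-j|y-x|^2\qquad\text{for all }y\in\R^n.
\end{equation}
These sets are compact and increasing. Since $u$ is bounded below, $E:=\bigcup_jE_j$ contains every point where $u(\cdot,0)$ has a second order expansion. So $E$ has negligible complement. From now on $j$ is so large that $E_j\neq\emptyset$. The set
\[
K_j=\{(\gamma(s),s):\ s\in[0,T],\ \gamma\text{ optimal on }[0,T],\ \gamma(0)\in E_j\}
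\]
is compact by Lemma \ref{lem:stab}. We denote its slices by $K_j(s)$.

\begin{proposition}\label{prop:key}
The function $u(\cdot,s)$ is differentiable at every point of $K_j(s)$. There is a locally bounded Borel field $v_j$ on $\R^n\times[0,T]$, Lipschitz continuous in $x$ uniformly in $s$, such that $v_j=v$ on $K_j$. Consequently exactly one optimal trajectory $\Phi_\cdot(x)$ starts from each $x\in E$, and on $E_j$ the map $\Phi_t$ coincides with the flow $\Phi^j_t$ of $v_j$.
\end{proposition}

\begin{proof}
Choose $\rho$ with $K_j\subset\Bb_\rho\times[0,T]$. Let $x\in E_j$, let $\phi$ be as in \eqref{Ej}, and let $(\gamma,\alpha)$ be \emph{any} optimal pair for $(x,0)$. For $s\in[0,T]$ put
\[
w(z)=\phi(\gamma^\alpha(0;z,s))-\int_0^s\big(\ell(\alpha(\sigma))+f(\gamma^\alpha(\sigma;z,s),\sigma)\big)d\sigma .
\]
By \eqref{Ej} and \eqref{DPP}, $w\le u(\cdot,s)$ on $\R^n$, with equality at $\gamma(s)$. By Lemma \ref{lem:flow}, applied to $-\phi$ and to $f(\cdot,\sigma)$, the function $-w$ is semiconcave on $\Bb_{3\rho}$ with a constant independent of $x$, $\alpha$ and $s$. Since $u(\cdot,s)$ is semiconcave too, it is differentiable at $\gamma(s)$, and
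\begin{equation}\label{twosided}
|u(z,s)-u(y,s)-Du(y,s)\cdot(z-y)|\le C_j|z-y|^2\qquad\text{for }y\in K_j(s),\ z\in\Bb_{3\rho}.
\end{equation}
Let $y,y'\in K_j(s)$ and $z=y'+e$, with $|e|=|y-y'|$. Applying \eqref{twosided} to the pairs $(y,z)$, $(y',z)$ and $(y,y')$ gives
\[
|(Du(y,s)-Du(y',s))\cdot e|\le6C_j|e|^2 .
\]
So $Du(\cdot,s)$ is $6C_j$-Lipschitz on $K_j(s)$. Hence $v(\cdot,s)=-D_pH(\cdot,Du(\cdot,s))$ is $L_j$-Lipschitz on $K_j(s)$, with $L_j$ independent of $s$. Define the components of $v_j$ by
\[
v_j^i(z,s)=\min_{y\in K_j(s)}\{v^i(y,s)+L_j|z-y|\}.
\]
They are lower semicontinuous, because $K_j$ is compact and $v$ is continuous on $K_j$ by \eqref{twosided}. By Lemma \ref{lem:nec}, every optimal trajectory from $E_j$ solves $\dot\gamma=v_j(\gamma,s)$. The Cauchy--Lipschitz theorem concludes the proof.
\end{proof}

\begin{remark}
For $C^2$ data, a.e.\ uniqueness alone also follows from the maximum principle and the classical relation between the costate and $D^+u$ (see \cite[Chapter 7]{CS}, and \cite{AL} for the same argument in optimal transport). Under Hypothesis \ref{hyp} that argument is not available, because $Df$ may be discontinuous.
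\end{remark}

\section{The continuity equation}\label{sec:CE}

Let $u$ be the value function of Section \ref{sec:OC} and $v$ the field \eqref{v}. We use the superposition principle \cite[Theorem 8.2.1]{AGS} in the following form. If a narrowly continuous curve of probability measures $\nu(t)$ on a Euclidean space solves the continuity equation with a bounded Borel field $b$, then $\nu(t)=e_t\#\eta$ for a probability measure $\eta$ concentrated on the absolutely continuous integral curves of $b$.

Our field $v$ is only locally bounded, and we assume no integrability at infinity. We therefore first compactify the space, an idea taken from \cite{ACF}.

\begin{proposition}\label{prop:sup}
For $\mu\in C([0,T];\cP(\R^n))$ the following are equivalent:
\begin{itemize}
\item[a)] $\mu(t)\otimes dt$ is concentrated on $\cR$ and $\partial_t\mu+\diver(\mu v)=0$;
\item[b)] $\mu(t)=e_t\#\eta$ for some $\eta\in\cP(\Gamma)$ concentrated on optimal trajectories.
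\end{itemize}
\end{proposition}

\begin{proof}
Assume b). By Lemma \ref{lem:nec}, $\eta$-a.e.\ curve is a characteristic. Fubini's theorem gives the first part of a). Integrating $\int_0^T\frac d{dt}\varphi(\gamma(t),t)\,dt=0$ with respect to $\eta$, for $\varphi\in C_c^\infty(\R^n\times(0,T))$, gives the equation.

Assume a). Let $(\chi_i)$ be a smooth, locally finite partition of unity with compact supports. Choose $c_i>0$ so that the maps $\Psi_i(x)=c_i\chi_i(x)(x,1)\in\R^{n+1}$ satisfy $|\Psi_i|+|D\Psi_i\,v|\le2^{-i}$. Then $\Psi=\sum_i\Psi_i$ tends to $0$ at infinity. It embeds $\R^n$ onto a set $M\subset\{y_{n+1}>0\}$, with inverse $y\mapsto(y_1,\dots,y_n)/y_{n+1}$, and $M\cup\{0\}$ is compact. Set $\nu(t)=\Psi\#\mu(t)$. Define a bounded field by $b(\Psi(x),t)=D\Psi(x)v(x,t)$, and $b=0$ outside $M$.

If $\varphi\in C_c^\infty(\R^{n+1})$ is constant near $0$, then $\varphi\circ\Psi-\varphi(0)$ has compact support. Since the mass of $\mu(t)$ is constant,
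\[
\frac d{dt}\int\varphi\,d\nu(t)=\int D\varphi\cdot b\,d\nu(t).
\]
Any $\varphi\in C_c^\infty(\R^{n+1})$ can be made constant near $0$ by changing it only in $\Bb_\eps$, with a gradient bound independent of $\eps$. As $\nu(t)(\{0\})=0$, the identity holds for all $\varphi$ by dominated convergence.

Apply the superposition principle to $\nu$ and $b$. Almost every resulting curve $\omega$ starts in $M$, stays in $M\cup\{0\}$, and satisfies $(\Psi^{-1}(\omega(t)),t)\in\cR$ for a.e.\ $t$. Until $\omega$ first vanishes, $\gamma=\Psi^{-1}\circ\omega$ is a characteristic. By Lemmas \ref{lem:syn} and \ref{lem:sc}, it stays in a ball which depends only on $\gamma(0)$. Hence $\omega$ never vanishes, and $\gamma$ is optimal on $[0,T]$. We take for $\eta$ the law of $\gamma$.
\end{proof}

\begin{proposition}\label{prop:jac}
If $m_0$ is absolutely continuous, then $m(t)=\Phi_t\#m_0$ is the only curve satisfying {\rm a)} with initial value $m_0$. Each $m(t)$ is absolutely continuous and \eqref{jac} holds. Moreover $\cL u\le C_R$ a.e.\ in $\Bb_R\times[0,T]$.
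\end{proposition}

\begin{proof}
Since $m_0(E)=1$, the first statement follows from Propositions \ref{prop:key} and \ref{prop:sup}.

Each $\Phi^j_t$ is a bi-Lipschitz homeomorphism of $\R^n$. By Fubini's theorem, for a.e.\ $x$ the field $v_j(\cdot,s)$ is differentiable at $\Phi^j_s(x)$ for a.e.\ $s$. At such $x$, Gronwall's lemma and dominated convergence show that $D\Phi^j_t(x)$ exists and solves the linearized equation. Thus
\[
\det D\Phi^j_t(x)=\exp\int_0^t\diver v_j(\Phi^j_s(x),s)\,ds .
\]
For each $s$, almost every $y\in K_j(s)$ is a density point of $K_j(s)$, a point of differentiability of $v_j(\cdot,s)$, and an Alexandrov point of $u(\cdot,s)$. Since $v_j=-D_pH(\cdot,Du)$ on $K_j(s)$, we have $\diver v_j=-\cL u$ at these points. By Fubini's theorem again,
\[
\det D\Phi^j_t(x)=\exp\Big(-\int_0^t\cL u(\Phi_s(x),s)\,ds\Big)\qquad\text{for a.e. }x\in E_j .
\]
The sets $E_j$ increase, so $\Phi_t$ is injective on $E$. The change of variables formula on each $E_j$ now gives absolute continuity and \eqref{jac}. The bound on $\cL u$ follows from \eqref{L}, Lemma \ref{lem:sc} and $D^2_{pp}H\ge0$.
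\end{proof}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:heis}}\label{sec:proofs}

For $m\in C([0,T];\cP)$, the functions $f(x,t)=F[m(t)](x)$ and $g=G[m(T)]$ satisfy Hypothesis \ref{hyp} with bounds independent of $m$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Weak and mild solutions coincide by Lemma \ref{lem:HJ} and Proposition \ref{prop:sup}. Point ii) follows from Proposition \ref{prop:key} and Lemmas \ref{lem:nec} and \ref{lem:syn}, because each $\Phi^j_t$ is bi-Lipschitz. Point iii) follows from Proposition \ref{prop:jac} and Lemma \ref{lem:sc}; for $p<\infty$ we use
\begin{equation}\label{Lp}
\int m(y,t)^p\,dy=\int m(\Phi_t(x),t)^{p-1}m_0(x)\,dx .
\end{equation}

It remains to construct a mild solution. Let $\mathcal K\subset\Gamma$ be the closure of the set of trajectories which are optimal on $[0,T]$ for some $m\in C([0,T];\cP)$. By Lemmas \ref{lem:sc} and \ref{lem:nec}, $\{\gamma\in\mathcal K:|\gamma(0)|\le R\}$ is compact for every $R$. By Prokhorov's theorem, the convex set
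\[
\mathcal C=\{\eta\in\cP(\Gamma):\ e_0\#\eta=m_0,\ \eta(\mathcal K)=1\}
\]
is narrowly compact. The map $(\eta,t)\mapsto m^\eta(t):=e_t\#\eta$ is continuous from $\mathcal C\times[0,T]$ to $\cP$. This is clear for the narrow topology. When $\cP=\cP_1(\R^n)$, the couplings are bounded, so optimal controls are uniformly bounded in $L^1$. Linear growth then gives $\|\gamma\|_\infty\le C(1+|\gamma(0)|)$ on $\mathcal K$, and the first moments are uniformly integrable.

For any $m\in C([0,T];\cP)$, Lemma \ref{lem:stab} shows that the set of optimal trajectories from $x$ is compact and depends upper semicontinuously on $x$. It is nonempty, so it has a Borel selection. The image of $m_0$ under this selection belongs to $\mathcal C$. Hence $\mathcal C\ne\emptyset$, and for $\eta\in\mathcal C$ the convex set
\[
\mathcal T(\eta)=\{\eta'\in\mathcal C:\ \eta'\text{ is concentrated on the optimal trajectories for }m^\eta\}
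\]
is nonempty.

Let $\eta_i\to\eta$ and $\eta_i'\to\eta'$ with $\eta_i'\in\mathcal T(\eta_i)$. Every $\gamma\in\supp\eta'$ is a limit of curves $\gamma_i\in\supp\eta'_i$. These are optimal for $m^{\eta_i}$, because optimal trajectories form a closed set. By Lemma \ref{lem:stab}, $\gamma$ is optimal for $m^\eta$. So $\mathcal T$ has closed graph, and the Kakutani--Fan--Glicksberg theorem gives $\eta\in\mathcal T(\eta)$. Then $m^\eta$ and its value function form a mild solution.
\end{proof}

\begin{remark}
Let $m_0$ be absolutely continuous. Let $F$ and $G$ be bounded and monotone, that is, $\int(F[\mu]-F[\nu])\,d(\mu-\nu)\ge0$ and likewise for $G$. Then the solution is unique, by the usual argument (see \cite{GS}), whose hypothesis on the optimal trajectories is now proved. Indeed, let two solutions have costs $J^1,J^2$ and optimal controls $\alpha^1_x,\alpha^2_x$. In
\[
[J^1_{x,0}(\alpha^2_x)-J^1_{x,0}(\alpha^1_x)]+[J^2_{x,0}(\alpha^1_x)-J^2_{x,0}(\alpha^2_x)]
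\]
both brackets are nonnegative, while by monotonicity the integral of the sum against $m_0$ is nonpositive. So $\alpha^2_x$ is optimal for $J^1$ for $m_0$-a.e.\ $x$, and the two flows agree $m_0$-a.e.
\end{remark}

We turn to $\He^1$. Semiconcavity alone gives $\Delta_\cH u\le C(1+|x_\cH|^2)$, which would require Gaussian decay of $m_0$. The next lemma gives the correct bound.

\begin{lemma}\label{lem:lap}
Under the assumptions of Theorem \ref{thm:heis}-i), let $r\ge1$ and
\[
\omega=kr,\qquad A=2Kr^2,\qquad S(\tau)=\cosh\omega\tau+\frac A\omega\sinh\omega\tau .
\]
There is $C=C(k,K,T)$ such that, for $t<T$ and at every Alexandrov point $x$ of $u(\cdot,t)$ with $|x_\cH|\le r$,
\[
\Delta_\cH u(x,t)\le\frac{S'(T-t)}{S(T-t)}+C .
\]
\end{lemma}

\begin{proof}
Let $(\gamma,\alpha)$ be optimal for $(x,t)$. Since the couplings are bounded, $1+3\|\alpha\|_{L^1}\le C_1$ with $C_1=C_1(K,T)$. Fix a unit vector $e\in\R^2$ and a smooth $\varphi:[t,T]\to[0,1]$ with $\varphi(t)=1$. Put
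\[
Y(s)=\Big(\varphi(s)e,\ \ \varphi(s)\,\gamma_\cH(s)\wedge e-2\int_t^s\varphi\,\alpha\wedge e\,d\sigma\Big).
\]
Then $Y(t)=B(x)e$ and $|Y|\le|x_\cH\wedge e|\,\varphi+C_1$. Because $e\wedge e=0$,
\[
(\gamma_\cH+\eps\varphi e)\wedge(\alpha+\eps\dot\varphi e)=\dot\gamma_3+\eps\dot Y_3 .
\]
So $\gamma+\eps Y$ is exactly the trajectory from $x+\eps B(x)e$ with control $\alpha+\eps\dot\varphi e$. Use these competitors with $\pm\eps$ to bound $u(x+\eps B(x)e,t)+u(x-\eps B(x)e,t)-2u(x,t)$. Dividing by $\eps^2$ and letting $\eps\to0$, we get
\begin{equation}\label{second}
D^2u(x,t)B(x)e\cdot B(x)e\le\int_t^T\big(\dot\varphi^2+k^2|Y|^2\big)ds+K|Y(T)|^2 .
\end{equation}
The sum of the left hand sides over an orthonormal basis of $\R^2$ is $\Delta_\cH u(x,t)$.

Choose the first basis vector with $x_\cH\wedge e=0$, and take $\varphi\equiv1$. The right hand side of \eqref{second} is then at most $C$. For the second vector, $|Y|\le r\varphi+C_1$, so the right hand side is at most
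\[
\int_t^T(\dot\varphi^2+\omega^2\varphi^2)\,ds+A\varphi(T)^2+2k^2C_1r\int_t^T\varphi\,ds+C .
\]
Take $\varphi(s)=S(T-s)/S(T-t)$, so that $\ddot\varphi=\omega^2\varphi$ and $\dot\varphi(T)=-A\varphi(T)$. After an integration by parts, the first two terms add up to $-\dot\varphi(t)=S'(T-t)/S(T-t)$. Finally $\int_0^\tau S\le S(\tau)/\omega$, so $r\int_t^T\varphi\le1/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heis}]
i) Along the optimal trajectory from $x$ we have $|\gamma_\cH|\le r:=|x_\cH|+C_1$. By Lemma \ref{lem:lap}, for a.e.\ $x$,
\[
\exp\int_0^t\Delta_\cH u(\Phi_s(x),s)\,ds\le e^{CT}\frac{S(T)}{S(T-t)}
\le e^{CT}\Big(1+\frac A\omega\Big)\frac{\cosh\omega T}{\cosh\omega(T-t)}
\le e^{CT}\Big(1+\frac{2Kr}k\Big)e^{krt}.
\]
Now \eqref{sharp} follows from \eqref{jac}.

\smallskip
ii) For couplings independent of $m$, the solution is unique by Lemma \ref{lem:HJ} and Proposition \ref{prop:jac}. By narrow continuity it is enough to make $m(T)$ unbounded. If $m_0\notin L^\infty$, take $F=G=0$. Otherwise there are Lebesgue points $x^i$ of $m_0$ with $m_0(x^i)W(x^i)\to\infty$. Then $|x^i_\cH|\to\infty$, and we may assume that the mutual distances of the $x^i$ exceed $2$.

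Let $\vartheta$ be smooth, concave and nondecreasing on $[0,\infty)$, with $\vartheta'=1$ near $0$ and $\vartheta=0$ on $[1/2,\infty)$. Set
\[
F(x)=G(x)=k^2\sum_i\vartheta\big(|x-x^i|^2/2\big).
\]
This function is bounded with all its derivatives, $D^2F\le k^2I$, and $D^2F(x^i)=k^2I$. It attains its minimum at each $x^i$. So the constant curve is the only optimal trajectory from $\bar x=x^i$. By Lemma \ref{lem:stab}, $\Phi_T(x)\to\bar x$ as $x\to\bar x$ in $E$.

By the maximum principle, every optimal trajectory is the first component of a solution of
\[
\dot\gamma=-D_pH(\gamma,p),\qquad\dot p=D_xH(\gamma,p)-DF(\gamma),\qquad p(T)=DG(\gamma(T)).
\]
The point $(\bar x,0)$ is an equilibrium of this system. For $y$ near $\bar x$, solve the system with $\gamma(T)=y$ and set $\Lambda(y)=\gamma(0)$. The map $\Lambda$ is smooth, $\Lambda(\bar x)=\bar x$, and $\Lambda(\Phi_T(x))=x$ for $x\in E$ near $\bar x$. Since $H$ is quadratic in $p$, the linearized system is
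\[
\dot\xi=-B(\bar x)B(\bar x)^T\pi,\qquad\dot\pi=-k^2\xi,\qquad\pi(T)=k^2\xi(T).
\]
On an eigenspace of $BB^T$ with eigenvalue $\sigma^2$, it gives $\xi(0)=(\cosh k\sigma T+k\sigma\sinh k\sigma T)\,\xi(T)$. The eigenvalues are $0$, $1$ and $1+|\bar x_\cH|^2$. Hence $\det D\Lambda(\bar x)\ge cW(\bar x)$ with $c=c(k,T)>0$, and $\Lambda$ has a local inverse $\Lambda^{-1}$.

For a small ball $V$ centred at $\bar x$ we have $\Phi_T(V\cap E)\subset\Lambda^{-1}(V)$. Therefore
\[
m_0(V)\le\|m(T)\|_\infty\,|\Lambda^{-1}(V)| .
\]
Dividing by $|V|$ and shrinking $V$ gives $\|m(T)\|_\infty\ge c\,m_0(x^i)W(x^i)$ for every $i$. So $m(T)\notin L^\infty$.

\smallskip
iii) We have $\partial_3=\frac12[X_1,X_2]$, $\partial_1=X_1+x_2\partial_3$ and $\partial_2=X_2-x_1\partial_3$. So Euclidean second derivatives are combinations, with polynomial coefficients, of horizontal derivatives of order at most four. By left invariance, the data $f(a\oplus\cdot,t)$ and $g(a\oplus\cdot)$ satisfy Hypothesis \ref{hyp} with bounds independent of $a\in\He^1$. Their value function is $u_a(x,t)=u(a\oplus x,t)$. At every Alexandrov point $a$ of $u(\cdot,t)$, Lemma \ref{lem:sc} gives $\Delta_\cH u(a,t)=\Delta_\cH u_a(0,t)\le C$. We conclude by \eqref{jac} and \eqref{Lp}.
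\end{proof}

\section{Sharpness of the assumptions}\label{sec:counter}

In each case of Theorem \ref{thm:counter} we show that all optimal trajectories starting near $0$ lie in a fixed null set for $t\ge T/2$. Cases b) and c) reduce to the following lemma. Case a) is modelled on Fuller's problem (see \cite{ZB}), whose optimal trajectories reach the origin in finite time.

\begin{lemma}\label{lem:ext}
Let $c>0$, $\nu>1$ and $0<\beta<\nu$. Let $V\ge0$ be continuous, with $V(y)=|y|^\beta$ near $0$. If $|y_0|$ is small enough, every minimizer of $\int_0^T(c|\dot y|^\nu+V(y))\,ds$ subject to $y(0)=y_0$ vanishes on $[T/2,T]$.
\end{lemma}

\begin{proof}
Let $\mathcal E(s)$ be the cost of the minimizer on $[s,T]$. If $s\le T/2$ and $|y(s)|$ is small, compare with the curve which goes linearly to $0$ in time $|y(s)|^{1-\beta/\nu}$ and then rests. This gives $\mathcal E(s)\le C|y(s)|^\lambda$ with $\lambda=\beta+1-\beta/\nu>\beta$. In particular $\mathcal E(0)$ is small, so $y$ is uniformly small. On $[0,T/2]$ we then have $-\dot{\mathcal E}\ge|y|^\beta\ge(\mathcal E/C)^{\beta/\lambda}$. As $\beta/\lambda<1$, this forces $\mathcal E(T/2)=0$ when $\mathcal E(0)$ is small.
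\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{Case b).} Here $\ell(a)=c|a|^\nu$ with $\nu=1+1/\theta>2$. Take $F(x)=V(x_1)$, where $0\le V\in C_c^\infty(\R)$ and $V(y)=y^2$ near $0$. An optimal control has $\alpha_2=0$, and Lemma \ref{lem:ext} with $\beta=2$ gives $\gamma_1=0$ on $[T/2,T]$.

\smallskip
\emph{A reduction.} In cases a) and c) we shall take a continuous $F\ge0$ and $G=-x_1$, and the dynamics will satisfy $|\dot\gamma_1|\le|\alpha|$. To obtain compact supports, multiply $F$ and $G$ by a smooth cut-off $0\le\chi\le1$. With or without the cut-off, for $|x|\le1$ the cost is at least $\frac12\|\alpha\|_{L^2}^2-1-\sqrt T\|\alpha\|_{L^2}$, and the cost of $\alpha=0$ is at most a constant $C$. All trajectories of cost at most $C$ therefore stay in a ball independent of $\chi$. If $\chi=1$ on this ball, the cut-off does not change the optimal trajectories from $\Bb_1$, and we may ignore it.

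\smallskip
\emph{Case c).} Let $V\in C^{1,\theta}(\R)$ satisfy $0\le V\le3/8$ and $V(y)=|y|^{1+\theta}$ near $0$. Put $a=\sqrt{1-2V}$, $X_1=a(x_2)\partial_1$ and $X_2=\partial_2$. With $F=0$ and $G=-x_1$, the cost is
\[
-x_1-\frac T2+\int_0^T\Big(\frac12(\alpha_1-a(\gamma_2))^2+\frac12\dot\gamma_2^2+V(\gamma_2)\Big)ds .
\]
So $\alpha_1=a(\gamma_2)$, and Lemma \ref{lem:ext} gives $\gamma_2=0$ on $[T/2,T]$.

\smallskip
\emph{Case a).} In the variables $y=x_2$ and $z=(x_1x_2-x_3)/2$, the dynamics read $\dot y=\alpha_2$, $\dot z=y\alpha_1$. On functions of $(y,z)$, the fields $X_1$ and $X_2$ act as $y\partial_z$ and $\partial_y$. Let
\[
\beta=\frac{3+\theta}2<2,\qquad\rho=(y^4+z^2)^{1/4},\qquad F=\rho^{2\beta}=|(y^2,z)|^\beta,\qquad G=-x_1 .
\]
Then $F\in C^{1,\beta-1}_{loc}\subset C^{1,\theta}_{loc}$. By homogeneity under $(y,z)\mapsto(\lambda y,\lambda^2z)$, on $\{\rho>0\}$ we have $|D_\cH\rho|\le C$, and the horizontal derivatives of $F$ of order $i$ are bounded by $C\rho^{3+\theta-i}$. For $i\le3$ they exist and vanish on $\{\rho=0\}$. Those of order three are $\theta$-H\"older continuous. Indeed, take two points at Carnot--Carath\'eodory distance $\delta$ and a geodesic joining them. Either $\rho\le C\delta$ at both points, and we use the bound with $i=3$; or $\rho\ge\delta$ along the geodesic, and we integrate the bound with $i=4$. Thus $\chi F\in C^{3,\theta}_\cH$.

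The cost of an optimal pair is $-x_1-T/2+\mathcal E(0)$, where
\[
\mathcal E(s)=\int_s^T\Big(\frac12(\alpha_1-1)^2+\frac12\alpha_2^2+(y^4+z^2)^{\beta/2}\Big)d\sigma .
\]
Let $\kappa=(2+\beta)/(2-\beta)>1$, so that $\beta(\kappa+1)=2\kappa-2$, and put
\[
N(s)=\max\{|y(s)|^{1/\kappa},\ |z(s)|^{1/(\kappa+1)}\}.
\]
We claim that there are constants $0<c<C$, depending only on $\theta$, such that
\begin{equation}\label{claim}
c\,\tau^{2\kappa-1}\le\mathcal E(s)-\mathcal E(s+\tau)\le\mathcal E(s)\le C\tau^{2\kappa-1}
\end{equation}
whenever $s\le T/2$ and $\tau:=N(s)\le\min\{1,T/2\}$. If $\tau=0$, the control $(1,0)$ shows that $\mathcal E(s)=0$. Let $\tau>0$, and for $\sigma\in[0,1]$ set
\[
Y(\sigma)=\tau^{-\kappa}y(s+\tau\sigma),\qquad Z(\sigma)=\tau^{-\kappa-1}z(s+\tau\sigma),\qquad A(\sigma)=\alpha_1(s+\tau\sigma).
\]
Then $\dot Z=AY$ and $\max\{|Y(0)|,|Z(0)|\}=1$.

For the upper bound, let $P$ be the cubic polynomial with $P(0)=Z(0)$, $\dot P(0)=Y(0)$ and $P(1)=\dot P(1)=0$. Consider the competitor with $\alpha_1\equiv1$ and $(y,z)(s+\tau\sigma)=(\tau^\kappa\dot P(\sigma),\tau^{\kappa+1}P(\sigma))$, followed by $y=z=0$. Its integrand is at most $C\tau^{2\kappa-2}$ on $[s,s+\tau]$ and vanishes afterwards.

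For the lower bound, since $\tau\le1$,
\[
\mathcal E(s)-\mathcal E(s+\tau)\ge\tau^{2\kappa-1}\int_0^1\Big(\frac12(A-1)^2+\frac12\dot Y^2+|Z|^\beta\Big)d\sigma .
\]
Suppose that this integral tends to $0$ along a sequence of triples with $\dot Z=AY$ and $\max\{|Y(0)|,|Z(0)|\}=1$. Along a subsequence, $Y$ converges uniformly to a constant $Y_0$ and $Z$ to $Z_0+\sigma Y_0$, with $(Y_0,Z_0)\ne0$. This contradicts $\int|Z|^\beta\to0$, and \eqref{claim} is proved.

If the starting point is close to $0$, then $N(0)$ is small, and so is $\mathcal E(0)$ by \eqref{claim}. The dynamics then show that $y$ and $z$ are uniformly small, so $N\le\min\{1,T/2\}$ on $[0,T]$. Define $s_0=0$ and $s_{i+1}=s_i+N(s_i)$. As long as $s_i\le T/2$, \eqref{claim} gives
\[
\mathcal E(s_{i+1})\le(1-c/C)\,\mathcal E(s_i),\qquad s_{i+1}-s_i\le(\mathcal E(s_i)/c)^{1/(2\kappa-1)} .
\]
Summing the geometric series, $s_i\le C'\mathcal E(0)^{1/(2\kappa-1)}\le T/2$ for all $i$. Hence $\mathcal E(T/2)=0$, and the trajectory lies on the line $\{x_2=x_3=0\}$ for $t\ge T/2$.
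\end{proof}

\end{document}
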